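\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\zero}{\mathbf 0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of successful coupling\\ for the symmetric inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuoch and Redig that $n$ labeled particles of the symmetric inclusion process on $\Zd$ admit a successful coupling. One argument covers all dimensions and all irreducible, symmetric, translation invariant jump kernels. We then recover the description of the ergodic measures with finite moments and the criterion for convergence to them.
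\end{abstract}

\section{Introduction}

The invariant measures of the symmetric exclusion process can be found by self-duality, which turns them into bounded harmonic functions of finitely many particles \cite[Chapter VIII]{Lig}. The symmetric inclusion process (SIP), in which particles attract each other, is also self-dual \cite{GKRV,GRV}. Kuoch and Redig \cite{KR} proved that two systems of $n$ SIP-particles can be coupled so that they eventually agree. They deduced that the ergodic measures with finite moments are product measures.

Their proof follows the particles and controls their collisions, separately for $d\geq3$ and $d\leq2$. In the second case it starts from a theorem of Opoku and Redig \cite{OR}, which keeps SIP-particles within distance $o(\sqrt t)$ of independent walkers and requires an analysis of binary and multiple collisions. Hitting time estimates then show that an Ornstein coupling can succeed before the next collision. Redig and van Wiechen \cite{RW} extend this approach to multi-layer systems. One could also regard nearest neighbor SIP-particles as a walk among uniformly elliptic conductances on $\mathbb Z^{dn}$ and apply Delmotte's Harnack inequality \cite{Del}, but this moves the work into Moser's iteration.

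The proof in this paper needs no estimate on collision times, no limit theorem and no distinction between dimensions. It rests on one observation. By reversibility, the comparison inequality of Giardin\`a, Redig and Vafayi \cite{GRV} can be read as a lower bound on the \emph{law} of SIP-particles started from i.i.d.\ positions. We use this bound twice. When all particles start at the origin, it shows that a bounded harmonic function is almost constant under the law of independent walkers at suitable large times. When the initial positions are spread out, the bound is almost an equality, and this forces the function to be exactly constant. A standard argument then gives the coupling. The individual tools are known, and each is proved below in a few lines.

The range of the jumps plays no role. It is suggested at the end of \cite{KR} that a finite second moment should suffice. For the coupling theorem, no moment is needed at all.

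Section \ref{s2} contains the notation and the standard tools, and Section \ref{s3} the proof of the coupling theorem. Sections \ref{s4} and \ref{s5} give the consequences for the ergodic measures and for convergence to them.

\section{Notations and preliminaries}\label{s2}

\subsection{The symmetric inclusion process}

Let $p(x,y)=p(0,y-x)$ be an irreducible symmetric transition probability on $\Zd$ with $p(x,x)=0$. The setting of \cite{KR} is the nearest neighbor walk. Fix $m>0$ and put $\alpha=m/2$. In the SIP, a configuration $\eta\in\N^{\Zd}$ sends a particle from $x$ to $y$ at rate $p(x,y)\eta(x)(\alpha+\eta(y))$.

A system of $n$ labeled SIP-particles is the Markov chain on $(\Zd)^n$ with generator $L=L_0+V$, where
\begin{align*}
L_0f(\x)&=\alpha\sum_{i}\sum_{y}p(x_i,y)\big(f(\x^{i\to y})-f(\x)\big),\\
Vf(\x)&=\sum_{i\neq j}p(x_i,x_j)\big(f(\x^{i\to x_j})-f(\x)\big).
\end{align*}
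Here $\x^{i\to y}$ is $\x=(x_1,\dots,x_n)$ with $x_i$ replaced by $y$. Thus $L_0$ generates independent walkers and $V$ generates the inclusion jumps. Their total jump rates are at most $\alpha n$ and $n^2$. Both operators are therefore bounded in the supremum norm, and the semigroups $P_t=e^{tL}$ and $U_t=e^{tL_0}$ may be differentiated freely.

We write $q_t$ for the law at time $t$ of one walker started at $0$, and
\[
\gamma_t=q_t^{\otimes n}=U_t(\zero,\cdot),\qquad \la g,f\ra=\sum_{\x}g(\x)f(\x).
\]

\subsection{Invariant product measures and duality}

This subsection is not used in the proof of the coupling theorem. Whenever we consider infinitely many particles, we take $p$ of finite range and denote the semigroup by $S_t$; see \cite{GRV}.

Put $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. For $\x\in(\Zd)^n$ with occupation numbers $\xi=\sum_i\delta_{x_i}$, let
\[
D(\x,\eta)=\prod_z\frac{\eta(z)(\eta(z)-1)\cdots(\eta(z)-\xi(z)+1)}{(\alpha)_{\xi(z)}}.
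\]
As $n\geq0$ and $\x$ vary, these functions span the polynomials in $\eta$. Self-duality \cite{GKRV,GRV} is the identity
\begin{equation}\label{dual}
S_tD(\x,\cdot)(\eta)=\sum_{\y}P_t(\x,\y)D(\y,\eta).
\end{equation}

\begin{definition}
A probability measure $\mu$ on $\N^{\Zd}$ is \emph{tempered} if its $D$-transform $\hat\mu(\x)=\int D(\x,\eta)\,\mu(d\eta)$ is bounded on $(\Zd)^n$ for each $n$. It is \emph{ergodic} if it is an extreme point of the set of invariant measures.
\end{definition}

In \cite{KR} the bounds must also satisfy a Carleman condition. Our statements hold with or without it.

For $0\leq\lambda<1$, the product measure $\nu^m_\lambda$ with marginals $k\mapsto(1-\lambda)^\alpha(\alpha)_k\lambda^k/k!$ is invariant, and its $D$-transform equals $(\lambda/(1-\lambda))^n$ on $(\Zd)^n$ \cite{GRV}. It has exponential moments, so its moments determine it.

\subsection{Bounded harmonic functions and successful coupling}

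As in \cite{KR}, a \emph{successful coupling} is, for each $\x,\y\in(\Zd)^n$, a joint realization of the labeled processes started from $\x$ and $\y$ that almost surely agree from some time on. A bounded function $h$ is \emph{harmonic} if $Lh=0$, or equivalently if $P_th=h$ for all $t$.

The link between these notions is classical; see \cite{CW} and the references there. We prove the direction we need. It uses that the Poisson weights $b_u(k)=e^{-u}u^k/k!$, with $b_u(-1)=0$, satisfy
\begin{equation}\label{poisson}
\sum_{k\geq0}|b_u(k-1)-b_u(k)|=\sum_{k\geq0}b_u(k)\frac{|k-u|}{u}\leq\frac1{\sqrt u}.
\end{equation}

\begin{proposition}\label{standard}
If all bounded harmonic functions are constant, then
\begin{equation}\label{tv}
\lim_{t\to\infty}\|P_t(\x,\cdot)-P_t(\y,\cdot)\|_1=0\qquad\text{for all }\x,\y,
\end{equation}
and a successful coupling exists.
\end{proposition}

\begin{proof}
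With $r=\alpha n+n^2$, the matrix $\Pi=I+L/r$ is stochastic and $P_t=\sum_kb_{rt}(k)\Pi^k$. Hence \eqref{poisson} gives $\|LP_tf\|_\infty\leq\sqrt{r/t}\,\|f\|_\infty$. The norm in \eqref{tv} is nonincreasing in $t$, and equals $P_tf_t(\x)-P_tf_t(\y)$ for some $f_t$ with $|f_t|\leq1$. Along some sequence $t\to\infty$, the functions $P_tf_t$ converge pointwise. The limit is harmonic by dominated convergence, hence constant. This proves \eqref{tv}.

Given $\x,\y$, choose $T\geq1$ at which the norm is at most $1$. Sample the two positions at time $T$ so that they agree with probability at least $1/2$, and sample each path on $[0,T]$ conditionally on its endpoint. If the endpoints agree, continue with a common path. Otherwise repeat from the new pair. By the Markov property both marginals are correct, and almost surely some attempt succeeds.
\end{proof}

\subsection{Independent random walkers}

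We need two well-known facts. The first is the usual consequence of the Ornstein coupling \cite[Chapter II]{Lig}. The second is the Poincar\'e inequality for compound Poisson laws \cite{Chen}, with the semigroup proof of Bakry and \'Emery (see \cite{BGL}). Put
\[
\Gamma f(\x)=\big(L_0(f^2)-2fL_0f\big)(\x)=\alpha\sum_i\sum_yp(x_i,y)\big(f(\x^{i\to y})-f(\x)\big)^2.
\]

\begin{lemma}\label{walk}
\textup{(a)} As $t\to\infty$, $\|\rho*q_t-q_t\|_1\to0$ for every probability $\rho$ on $\Zd$, and $\|q_t\|_\infty\to0$.

\textup{(b)} For bounded $f$, $\Var_{\gamma_t}(f)\leq t\,\la\gamma_t,\Gamma f\ra$.
\end{lemma}

\begin{proof}
(a) If $p(0,z)>0$, the number of steps equal to $z$ up to time $t$ is Poisson with mean $\alpha p(0,z)t$, and is independent of the other steps. So \eqref{poisson} gives the first claim for $\rho=\delta_z$. It extends to all $z$ by irreducibility and the triangle inequality, and to all $\rho$ by dominated convergence. Taking $\rho$ uniform on $N$ sites gives $\limsup_t\|q_t\|_\infty\leq1/N$ for every $N$.

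(b) Since $U_s$ is an average of translations, Jensen's inequality gives $\Gamma(U_sf)\leq U_s\Gamma f$. Therefore
\[
\frac{d}{ds}U_s\big((U_{t-s}f)^2\big)=U_s\Gamma(U_{t-s}f)\leq U_t\Gamma f.
\]
Integrate over $0\leq s\leq t$ and evaluate at $\zero$.
\end{proof}

\section{Successful coupling for the SIP}\label{s3}

For nearest neighbor $p$, the following is \cite[Theorem 3.1]{KR}.

\begin{theorem}\label{main}
For all $d,n\geq1$ and $m>0$, every bounded harmonic function of $n$ labeled SIP-particles is constant, and the particles admit a successful coupling.
\end{theorem}

To prepare the proof, define
\[
\pi(\x)=\alpha^{-n}\prod_z(\alpha)_{\xi(z)},\qquad\xi=\sum_i\delta_{x_i}.
\]
This weight is reversible. Indeed, suppose that one particle jumps from $x$ to $y$ while the others have occupation numbers $\zeta$. The weight before the jump times the jump rate is
\[
p(x,y)\,(\alpha+\zeta(x))\,(\alpha+\zeta(y))\ \alpha^{-n}\prod_z(\alpha)_{\zeta(z)},
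\]
which is symmetric in $x$ and $y$. Moreover $1\leq\pi\leq K:=(1+n/\alpha)^n$, and $\pi(\x)=1$ when the $x_i$ are distinct. A union bound over pairs gives, for every probability $\rho$ on $\Zd$,
\begin{equation}\label{excess}
\la\rho^{\otimes n},\pi-1\ra\leq Kn^2\|\rho\|_\infty.
\end{equation}

The next lemma is the adjoint form of the comparison inequality of \cite{GRV}, in the case of product functions. The computation is theirs, modeled on Liggett's for the exclusion process \cite[Proposition VIII.1.7]{Lig}.

\begin{lemma}\label{compare}
For every probability $\rho$ on $\Zd$, every bounded $f\geq0$ and every $t\geq0$,
\[
\la(\rho*q_t)^{\otimes n},f\ra\leq\la\pi\rho^{\otimes n},P_tf\ra.
\]
\end{lemma}

\begin{proof}
Put $\rho_s=\rho*q_s$ and $g_s=\rho_s^{\otimes n}$. Since $p$ is symmetric, $\partial_sg_s=L_0g_s$ and
\[
Vg_s(\x)=\sum_{i<j}p(x_i,x_j)\big(\rho_s(x_i)-\rho_s(x_j)\big)^2\prod_{k\neq i,j}\rho_s(x_k)\geq0.
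\]
Thus $\frac{d}{ds}P_{t-s}g_s=-P_{t-s}Vg_s\leq0$, and so $g_t\leq P_tg_0$. Using $\pi\geq1$ and then reversibility, we get $\la g_t,f\ra\leq\la\pi P_tg_0,f\ra=\la\pi g_0,P_tf\ra$.
\end{proof}

Note that $f$ need not be symmetric. This is why the argument applies to labeled particles.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{standard}, only the first assertion needs proof. Suppose that $h$ is bounded, harmonic and not constant. Then $L(h^2)=L(h^2)-2hLh$ is the sum of the squared increments of $h$, weighted by the jump rates. The rates of $L$ dominate those of $L_0$, so
\[
L(h^2)\geq\Gamma h\geq0.
\]

\noindent\emph{Step 1: particles started at the origin.}
We have $\int_0^TP_tL(h^2)\,dt=P_T(h^2)-h^2\leq\|h\|_\infty^2$ for all $T$. Lemma \ref{walk}(b) and Lemma \ref{compare} with $\rho=\delta_0$ therefore give
\[
\int_0^\infty\Var_{\gamma_t}(h)\,\frac{dt}{t}\leq\int_0^\infty\la\gamma_t,\Gamma h\ra\,dt\leq K\int_0^\infty P_tL(h^2)(\zero)\,dt<\infty.
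\]
Hence $\Var_{\gamma_{t_k}}(h)\to0$ along some sequence $t_k\to\infty$. Passing to a subsequence, we may assume that the means $\la\gamma_{t_k},h\ra$ converge. Subtract their limit from $h$ and rescale so that $\|h\|_\infty=1$, which is possible because $h$ is not constant. Then $w=1-h^2$ satisfies
\[
0\leq w\leq1,\qquad\inf w=0,\qquad Lw\leq0,\qquad\la\gamma_{t_k},w\ra\to1.
\]

\noindent\emph{Step 2: particles started from a spread-out law.}
Let $\rho$ be any probability on $\Zd$. By Lemma \ref{compare}, the inequality $P_tw\leq w$ and \eqref{excess},
\[
\la(\rho*q_t)^{\otimes n},w\ra\leq\la\pi\rho^{\otimes n},w\ra\leq\la\rho^{\otimes n},w\ra+Kn^2\|\rho\|_\infty.
\]
The left side is within $n\|\rho*q_t-q_t\|_1$ of $\la\gamma_t,w\ra$, so by Lemma \ref{walk}(a) it tends to $1$ along $t_k$. It follows that
\begin{equation}\label{small}
\la\rho^{\otimes n},1-w\ra\leq Kn^2\|\rho\|_\infty.
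\end{equation}
Fix $s$ so large that $Kn^{n+2}\|q_s\|_\infty\leq1/2$. Given $\x$, take $\rho=\frac1n\sum_iq_s(\cdot-x_i)$. Then $\|\rho\|_\infty\leq\|q_s\|_\infty$ and
\[
U_s(\x,\y)=\prod_iq_s(y_i-x_i)\leq n^n\rho^{\otimes n}(\y).
\]
So \eqref{small} gives $U_s(1-w)(\x)\leq1/2$, that is, $U_sw(\x)\geq1/2$ for every $\x$.

On the other hand, $w\geq0$ implies $Vw\geq-n^2w$, and hence $L_0w=Lw-Vw\leq n^2w$. Thus $\frac{d}{dt}U_tw\leq n^2U_tw$, and we arrive at
\[
\tfrac12\leq U_sw\leq e^{n^2s}\,w.
\]
This contradicts $\inf w=0$.
\end{proof}

\begin{corollary}\label{const}
If $\mu$ is tempered and invariant, then $\hat\mu$ is constant on $(\Zd)^n$ for each $n$.
\end{corollary}

\begin{proof}
Integrating \eqref{dual} against $\mu$ gives $P_t\hat\mu=\hat\mu$.
\end{proof}

\section{Ergodic tempered measures}\label{s4}

We now recover \cite[Theorem 4.1]{KR}. The factorization of moments is the argument of that paper, applied to one particle at a time.

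\begin{theorem}
The tempered ergodic measures are exactly the $\nu^m_\lambda$, $0\leq\lambda<1$. They are also the extreme points of the set of tempered invariant measures.
\end{theorem}

\begin{proof}
Let $\mu$ be tempered and ergodic, and let $c_n$ be the value of $\hat\mu$ on $(\Zd)^n$. Fix $\x\in(\Zd)^n$. For a site $y\notin\{x_1,\dots,x_n\}$ we have $D(\x,\eta)D(y,\eta)=D((\x,y),\eta)$. By \eqref{dual} and $\|q_t\|_\infty\to0$,
\[
\int D(\x,\cdot)\,S_tD(0,\cdot)\,d\mu=\sum_yq_t(y)\int D(\x,\cdot)D(y,\cdot)\,d\mu\longrightarrow c_{n+1}.
\]
By the mean ergodic theorem in $L^2(\mu)$, the time averages of the left side tend to $c_nc_1$. Hence $c_n=c_1^n$ for all $n$, and $\mu=\nu^m_\lambda$ with $\lambda=c_1/(1+c_1)$.

Conversely, let $\mu$ be invariant with a bounded density $\varphi$ with respect to $\nu^m_\lambda$. By Corollary \ref{const}, $\hat\mu(\x)=\int\varphi\,D(\x,\cdot)\,d\nu^m_\lambda$ does not change when $\x$ is translated. Translate $\x$ to infinity. Since $\nu^m_\lambda$ is mixing under translations, we obtain $\hat\mu=\hat\nu^m_\lambda$, so $\mu=\nu^m_\lambda$. Thus $\nu^m_\lambda$ is ergodic, as was already shown in \cite{GRV}.

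Finally, if a tempered measure is a proper convex combination of two measures, both are tempered because $D\geq0$. So the two notions of extremality agree.
\end{proof}

\section{Convergence to ergodic product measures}\label{s5}

Lemma \ref{compare} also identifies the law of the particles at large times.

\begin{proposition}\label{indep}
For every $\x\in(\Zd)^n$, $\|P_t(\x,\cdot)-\gamma_t\|_1\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For $0\leq f\leq1$, Lemma \ref{compare} with $\rho=q_s$ and \eqref{excess} give
\[
\la\gamma_{s+t},f\ra-P_{s+t}f(\x)\leq\la\gamma_s-P_s(\x,\cdot),P_tf\ra+Kn^2\|q_s\|_\infty.
\]
By \eqref{tv} and dominated convergence, the first term on the right tends to $0$ as $t\to\infty$, uniformly in $f$. Take the supremum over $f$, let $t\to\infty$, and then let $s\to\infty$.
\end{proof}

The hypotheses below follow from the asymptotic homogeneity and asymptotic independence assumed in \cite[Theorem 5.1]{KR}, so we recover that result too.

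\begin{theorem}
Let $\mu$ be tempered. Suppose that $\sum_yq_t(y)\hat\mu(y)\to\theta$ as $t\to\infty$, and that for each $n\geq2$,
\[
\hat\mu(y_1,\dots,y_n)-\prod_i\hat\mu(y_i)\to0\qquad\text{as }\min_{i\neq j}|y_i-y_j|\to\infty.
\]
Then $\mu S_t$ converges weakly to $\nu^m_{\theta/(1+\theta)}$.
\end{theorem}

\begin{proof}
Since $\|q_t\|_\infty\to0$, the distances $|y_i-y_j|$, $i\neq j$, tend to infinity in $\gamma_t$-probability. By \eqref{dual} and Proposition \ref{indep},
\[
\widehat{\mu S_t}(\x)=P_t\hat\mu(\x)=\la\gamma_t,\hat\mu\ra+o(1)=\Big(\sum_yq_t(y)\hat\mu(y)\Big)^n+o(1)\longrightarrow\theta^n.
\]
The claim follows by the method of moments.
\end{proof}

\begin{remark}
The proofs of Theorem \ref{main} and Proposition \ref{indep} apply unchanged on any countably infinite abelian group in place of $\Zd$.
\end{remark}

\begin{remark}
The coupled pair built in Proposition \ref{standard} need not be a Markov process. The definition of a successful coupling in \cite{KR} does not ask for this, and the applications do not use it.
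\end{remark}

\end{document}
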